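# Cahn and Sivers effects in semi-inclusive Deep Inelastic Scattering to all orders in $k_\perp/Q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parton model cross section for $\ell\,p\to\ell\,h\,X$, with exact on-shell kinematics and target-independent fragmentation, is shown to be a convolution on a hyperbolic plane. Weighting events with complex powers of a light-cone component of the hadron momentum turns it into a product, to all orders in $k_\perp/Q$ and for any shape of the distribution and fragmentation functions. For charge differences of pions, the $P_T$ spectrum and the Cahn effect then determine both functions up to one constant, and the Sivers function follows from an explicit inversion formula. An exact relation among $F_{UU,L}$, $F_{UU}^{\cos\phi_h}$ and $F_{UU}^{\cos2\phi_h}$ is also derived; it removes the Cahn effect entirely and isolates the Boer–Mulders term.

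---

Quark transverse motion gives rise, in semi-inclusive Deep Inelastic Scattering (SIDIS), to a $\cos\phi_h$ modulation of the unpolarized cross section [1] and, through its coupling to the proton spin, to the Sivers asymmetry [2]. Anselmino *et al.* [3] wrote the leading order cross section with exact kinematics and integrated it analytically for Gaussian distributions, up to $O(k_\perp/Q)$. They fixed the two Gaussian widths with the help of the Cahn effect, and then fitted a parameterized Sivers function.

Later work has lifted these two restrictions separately. Bessel weighting [4] turns the convolution into a product for any shape, but it relies on a flat transverse convolution, which fails at order $1/Q^2$. Kinematic power corrections have been computed at order $1/Q^2$ [5] and summed to all orders [6,7]. They can reach tens of percent at $Q\simeq2$ GeV [7], but the summed result is a momentum space convolution, evaluated numerically for given input functions. Estimates of $F_{UU,L}$ [8], and of the Cahn background to the Boer–Mulders effect [9], likewise depend on fitted distributions.

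We lift both restrictions together. The main results, which to our knowledge are new, are the product formulae (14), the reconstruction of the distribution and fragmentation functions from Eq. (16), the relations (24) and (27), and the inversion formula (30). The tool is harmonic analysis on $SO(2,1)$, the little group of a spacelike momentum, long used in Regge theory [10]. As in Refs. [3,7], masses, quark-gluon correlations and hard gluon emission are neglected.

## Kinematics and cross section

We work in the Breit frame, $q=(0,0,0,Q)$. The first three components of a momentum form a vector with metric $\eta={\rm diag}(1,-1,-1)$. Unit timelike vectors span the hyperbolic plane,

$$u=(u_0,u_1,u_2)=(\cosh r,\ \sinh r\cos\varphi,\ \sinh r\sin\varphi),\qquad du=\sinh r\,dr\,d\varphi ,$$

and the measure $du$ is invariant under the $SO(2,1)$ transformations that leave $q$ fixed. The mass shell conditions for the quarks, the lepton, the proton and a hadron in the current hemisphere are solved by

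$$k=\tfrac Q2(u,-1),\quad k'=\tfrac Q2(u,1),\quad \ell=\tfrac Q2(v,1),\quad P=\tfrac{Q}{2x_B}(a,-1),\quad P_h=\zeta\tfrac Q2(h,1). \tag{1}$$

Here $a=(1,0,0)$ and $v=(\cosh\psi,\sinh\psi,0)$, with $\cosh\psi=(2-y)/y$. The point $h$ has polar coordinates $(\rho,\phi_h)$. The usual variables are

$$x=x_B\cosh^2\tfrac r2,\quad k_\perp=\tfrac Q2\sinh r,\quad z_h=\zeta\cosh^2\tfrac\rho2,\quad (E_h,P_T)=\zeta\tfrac Q2(\cosh\rho,\sinh\rho), \tag{2}$$

so that $q_T\equiv P_T/z_h=Q\tanh(\rho/2)$ and $\zeta=z_h(1-q_T^2/Q^2)$.

The exact Jacobian of Ref. [3] and the elementary cross section both simplify:

$$\frac{x_B}{x}\Big(1+\frac{x_B^2k_\perp^2}{x^2Q^2}\Big)^{-1}d^2\boldsymbol k_\perp=\frac{d^2\boldsymbol k_\perp}{\cosh r}=\frac{Q^2}{4}\,du,\qquad \hat s^2+\hat u^2=\frac{Q^4}{2}\big[1+(u\cdot v)^2\big]. \tag{3}$$

Beyond $O(k_\perp/Q)$ the fragmentation variables require a convention. We take fragmentation to be independent of the target, so that it involves only $q$, $k'$ and $P_h$. It then depends only on $\zeta$ and on the distance $r'$, where $\cosh r'=u\cdot h$. For definiteness we use the photon-quark Breit frame, the frame in which Ref. [11] treats the elementary process:

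$$z=\zeta\cosh^2\tfrac{r'}2,\qquad p_\perp=\zeta\tfrac Q2\sinh r',\qquad dz\,d^2\boldsymbol p_\perp=z\,\frac{d^3P_h}{E_h}=z\,\zeta\,\frac{Q^2}{4}\,d\zeta\,dh . \tag{4}$$

Ref. [3] uses the $\gamma^*p$ c.m. frame and Ref. [7] the $P$–$P_h$ axis. The three conventions agree through $O(1/Q)$.

Equations (3) and (4) give

$$\frac{d\sigma}{dx_B\,dQ^2\,d\zeta\,dh}=\frac{\pi\alpha^2}{x_B^2s^2}\sum_qe_q^2\int du\;\Phi_q(r)\,K_q(r')\,\big[1+(u\cdot v)^2\big], \tag{5}$$

where $\Phi_q=\frac{Q^2}{4}f_q(x,k_\perp)$ and $K_q=\frac{Q^2}{4}\zeta z\,D_q^h(z,p_\perp)$. Since $x\le1$ and $z\le1$, these functions have compact support. We take them smooth and otherwise arbitrary, and leave $\sum_qe_q^2$ understood.

With $\varepsilon=\sinh^2\psi/(2+\sinh^2\psi)$, the usual photon polarization parameter, Eq. (5) is proportional to

$$F_T+\varepsilon F_L+\sqrt{2\varepsilon(1+\varepsilon)}\,F_1\cos\phi_h+\varepsilon F_2\cos2\phi_h . \tag{6}$$

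These four functions are $F_{UU,T}$, $F_{UU,L}$, $F_{UU}^{\cos\phi_h}$ and $F_{UU}^{\cos2\phi_h}$ of Ref. [12], multiplied by $z_h$ and by a factor that is constant at fixed $x_B$, $Q^2$ and $\zeta$. They are components of $W^{\mu\nu}=\int du\,\Phi K\,(u^\mu u^\nu-\eta^{\mu\nu})$. With axis 1 along $\boldsymbol P_T$,

$$F_T=\tfrac12(W^{11}+W^{22}),\quad F_L=W^{00},\quad F_1=-W^{01},\quad F_2=\tfrac12(W^{11}-W^{22}). \tag{7}$$

## Exact factorization of weighted cross sections

Let $\boldsymbol e$ be a transverse unit vector with azimuth $\beta$, and let $n=(1,-\boldsymbol e)$. We give each event the weight

$$(n\cdot h)^\lambda=\Big[\frac{2\,(E_h+\boldsymbol e\cdot\boldsymbol P_T)}{\zeta Q}\Big]^\lambda=(\cosh\rho+\sinh\rho\cos\chi)^\lambda ,\qquad \chi=\phi_h-\beta, \tag{8}$$

with $\lambda$ complex. For $\lambda=-\frac12+ibQ/2$ and $Q\to\infty$, this tends to the plane wave $e^{ib\,\boldsymbol e\cdot\boldsymbol P_T/z_h}$ of Ref. [4].

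For a radial function $g$, define

$$\hat g(\lambda)=\int du\;g(r)\,(n\cdot u)^\lambda=2\pi\int_0^\infty dr\,\sinh r\;g(r)\,P_\lambda(\cosh r), \tag{9}$$

where $P_\lambda$ is a Legendre function. This transform is entire in $\lambda$. It determines $g$, because its values at non-negative integers give all polynomial moments of a compactly supported function.

A boost that takes $u$ to $a$ takes $n$ to $(n\cdot u)(1,-\boldsymbol e')$, for some unit vector $\boldsymbol e'$. By the invariance of $dh$,

$$\int dh\;K(r')\,(n\cdot h)^\lambda=\hat K(\lambda)\,(n\cdot u)^\lambda . \tag{10}$$

The weighted cross section has the form (6), with $\phi_h$ replaced by $\beta$ and the $F$'s replaced by

$$\tilde F_{T,L}=\int dh\,(n\cdot h)^\lambda F_{T,L},\qquad \tilde F_m=\int dh\,(n\cdot h)^\lambda\cos(m\chi)\,F_m\quad(m=1,2). \tag{11}$$

These are the components (7) of the weighted tensor, with axis 1 now along $\boldsymbol e$. Put $U=n\cdot u=u_0+u_1$ and $\{O\}=\int du\,\Phi\,U^\lambda O$. Equation (10) gives

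$$\tilde W^{\mu\nu}=\hat K(\lambda)\,\{u^\mu u^\nu-\eta^{\mu\nu}\}.$$

The fragmentation function has factored out.

To evaluate the braces, let $I(\lambda)=\{u_2^2\}$ and $R=u_1\partial_2-u_2\partial_1$. Since $\Phi$ is radial, $\int du\,\Phi\,RO=0$ for any smooth $O$. We use $RU=-u_2$ and $u_0-u_1=(1+u_2^2)/U$. The choice $O=u_2U^{\lambda+1}$ gives

$$(2\lambda+3)\,I(\lambda)=\hat\Phi(\lambda+2)-\hat\Phi(\lambda). \tag{12}$$

The choices $O=u_0u_2U^\lambda$, $u_1u_2U^\lambda$ and $u_2^3U^{\lambda-1}$ give, respectively,

$$\{u_0u_1\}=\lambda\Big\{\frac{u_0u_2^2}{U}\Big\},\qquad \{u_1^2-u_2^2\}=\lambda\Big\{\frac{u_1u_2^2}{U}\Big\},\qquad (2\lambda+1)\Big\{\frac{u_2^4}{U^2}\Big\}=3(I-I_-), \tag{13}$$

where $I=I(\lambda)$ and $I_-=I(\lambda-2)$. The sum of the first two right-hand sides is $\lambda I$, and their difference is $\lambda I_-+\lambda\{u_2^4/U^2\}$. Solving these equations, we obtain

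$$\begin{aligned}
\tilde F_T-\tfrac12\tilde F_L&=\hat K\,\hat\Phi ,\\
\tilde F_L&=\hat K\;\frac{(\lambda+1)(\lambda+2)\,I-\lambda(\lambda-1)\,I_-}{2\lambda+1},\\
\tilde F_1&=-\hat K\;\frac{\lambda\,[(\lambda+2)\,I+(\lambda-1)\,I_-]}{2\lambda+1},\\
\tilde F_2&=\hat K\;\frac{\lambda(\lambda-1)\,(I-I_-)}{2(2\lambda+1)} .
\end{aligned} \tag{14}$$

The apparent poles are removable. All powers of $k_\perp/Q$ are contained in the shifts $\lambda\to\lambda\pm2$.

## Cahn effect in unpolarized SIDIS

Consider the difference between $\pi^+$ and $\pi^-$ production. Isospin and charge conjugation reduce the flavour sum to a single product [13], with $K=K_u^{\pi^+}-K_u^{\pi^-}$. The distribution is $\Phi=(4\Phi_{u_v}-\Phi_{d_v})/9$ for a proton, and $(\Phi_{u_v}+\Phi_{d_v})/3$ for the sum of proton and neutron. We assume that $\Phi\ge0$ and that neither $\Phi$ nor $K$ vanishes identically.

*At one value of $(x_B,Q^2,y,\zeta)$, the $P_T$ spectrum and the $\cos\phi_h$ modulation determine $\Phi$ and $K$, up to $\Phi\to c\,\Phi$, $K\to K/c$.*

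To show this, let $\kappa=\varepsilon+\frac12<\frac32$, and let $\hat\Phi_\kappa$ be the transform of $(1+\kappa\sinh^2r)\Phi$. Then $\tilde F_T+\varepsilon\tilde F_L=\hat K\hat\Phi_\kappa$, and the measurable asymmetry

$$A(\lambda)=-\frac{\tilde F_1}{\tilde F_T+\varepsilon\tilde F_L} \tag{15}$$

does not depend on $K$. At the isolated zeros of $\hat K$ it is defined by continuity. Inserting Eq. (14) gives

$$(\lambda+2)\big[\lambda-\kappa(\lambda+1)A\big]\,I(\lambda)=(2\lambda+1)\,A\,\hat\Phi(\lambda)-\lambda(\lambda-1)(1+\kappa A)\,I(\lambda-2). \tag{16}$$

The square bracket never vanishes for $\lambda\ge1$. Indeed, Eq. (12) and $\Phi\ge0$ imply $(\lambda-1)I_-\le\hat\Phi/2$, and Eq. (14) then gives

$$\lambda-\kappa(\lambda+1)A=\lambda\,\frac{\hat\Phi-\kappa(\lambda-1)I_-}{\hat\Phi_\kappa}\ \ge\ \lambda\Big(1-\frac\kappa2\Big)\frac{\hat\Phi}{\hat\Phi_\kappa}>0 . \tag{17}$$

At $\lambda=1$ the last term of Eq. (16) is absent. Equations (16) and (12), used at $\lambda=1,3,5,\dots$, therefore give $\hat\Phi(3),\hat\Phi(5),\dots$ in turn, as known multiples of $\hat\Phi(1)$. By Eq. (3),

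$$\hat\Phi(2j+1)=\int d^2\boldsymbol k_\perp\,f\;\frac{P_{2j+1}(\cosh r)}{\cosh r},\qquad \cosh^2r=1+\frac{4k_\perp^2}{Q^2},$$

and the weight is a polynomial of degree exactly $j$ in $k_\perp^2$. Each moment $\langle k_\perp^{2j}\rangle$ is thus obtained in $j$ steps. The support being compact, these moments fix $\Phi$ up to its normalization, by the Weierstrass theorem. Finally, $\hat K=(\tilde F_T+\varepsilon\tilde F_L)/\hat\Phi_\kappa$ fixes $K$. This proves the statement.

The first step has a simple form. Since $I(1)/\hat\Phi(1)=2\langle k_\perp^2\rangle/Q^2$,

$$\langle k_\perp^2\rangle=\frac{Q^2}{2}\,\frac{A(1)}{1-(1+2\varepsilon)A(1)},\qquad A(1)=-\frac{\langle P_T\cos\phi_h\rangle}{\sqrt{2\varepsilon(1+\varepsilon)}\;\langle E_h\rangle}. \tag{18}$$

The $k_\perp$ average is taken along the curve $x(k_\perp)$ of Eq. (2). At lowest order $E_h=z_hQ/2$, and Eq. (18) reproduces the $P_T\cos\phi_h$ moment of the Gaussian formula of Ref. [3].

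Varying $x_B$ and $\zeta$ covers the full range of $f(x,k_\perp)$ and $D(z,p_\perp)$. Because $\Phi$ does not depend on $\zeta$, nor $K$ on $x_B$, a single constant $c$ remains at each $Q^2$. The valence quark number fixes it.

## Separation of the Cahn and Boer–Mulders effects

We now add the other twist-two contribution, the product of the Boer–Mulders and Collins functions [14], which Ref. [3] omits. The flavour sum and the signs of all functions are again arbitrary.

In the photon-quark frame this term is the traceless symmetric product of two transverse vectors, the quark polarization and the analysing vector. By parity, these are normal to the planes containing $P$ and $P_h$, respectively. Rotating both by $90^\circ$ changes only the overall sign, so that

$$W_B^{\mu\nu}=\int du\,\big[\nabla^\mu B\,\nabla^\nu C+\nabla^\nu B\,\nabla^\mu C-(u^\mu u^\nu-\eta^{\mu\nu})\,(\nabla B,\nabla C)\big]. \tag{19}$$

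The gradient $\nabla$ and the positive scalar product $(\,,)$ are those of the hyperbolic plane, at the point $u$. The radial functions $B(r)$ and $C(r')$ have compact support, with derivatives proportional to $k_\perp h_1^\perp$ and $p_\perp H_1^\perp$. Their normalization plays no role below.

This tensor is traceless, so it has $F_T=F_L/2$, and the first line of Eq. (14) is unchanged. By Eq. (10), the weighting replaces $C$ with $\hat C\,U^\lambda$.

For a constant vector $m$, the function $w=m\cdot u$ obeys $\nabla_i\nabla_jw=w\,\delta_{ij}$, $(\nabla w,\nabla w)=w^2-m\cdot m$ and $(\nabla w,\nabla U)=wU-m\cdot n$. Integration by parts gives

$$m_\mu m_\nu W_B^{\mu\nu}=-\int du\,B\,\big[4w\,(\nabla w,\nabla C)+2\,\nabla_iw\,\nabla_jw\,\nabla_i\nabla_jC-(\nabla w,\nabla w)\,\nabla^2C\big].$$

We have $\nabla_i\nabla_jU^\lambda=\lambda(\lambda-1)U^{\lambda-2}\nabla_iU\nabla_jU+\lambda U^\lambda\delta_{ij}$, and hence $\nabla^2U^\lambda=\lambda(\lambda+1)U^\lambda$. For $m\cdot n=0$ it follows that

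$$m_\mu m_\nu\tilde W_B^{\mu\nu}=-\lambda\,\hat C\int du\,B\,U^\lambda\big[(\lambda+3)\,w^2+(\lambda-1)\,m\cdot m\big]. \tag{20}$$

Take first $m=n$, then $m$ along axis 2, and apply Eq. (12) to $B$. The terms in $\hat B(\lambda+2)$ cancel in the combination

$$n_\mu n_\nu\tilde W_B^{\mu\nu}-(2\lambda+3)\,\tilde W_B^{22}=-2\lambda^2(\lambda+1)\,\hat B\,\hat C . \tag{21}$$

By Eq. (7) and $F_T=F_L/2$, the left-hand side equals $-2\tilde X$, where $\tilde X=\frac\lambda2\tilde F_L+\tilde F_1-(\lambda+2)\tilde F_2$. The Cahn terms (14) give $\tilde X=0$ identically. For the *full* structure functions, therefore,

$$\tilde X=\frac\lambda2\,\tilde F_L+\tilde F_1-(\lambda+2)\,\tilde F_2=\lambda^2(\lambda+1)\,\hat B(\lambda)\,\hat C(\lambda). \tag{22}$$

This relation has a local form. Let $p_m(\rho)$ be the average of $(n\cdot h)^\lambda\cos m\chi$ over $\chi$. It equals $\Gamma(\lambda+1)P_\lambda^m(\cosh\rho)/\Gamma(\lambda+m+1)$, and the Legendre recurrences [15] read

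$$p_1'+p_1\coth\rho=\lambda\,p_0,\qquad p_1'-p_1\coth\rho=(\lambda+2)\,p_2 .$$

Integrating by parts, we find for any smooth $g(\rho)$ of compact support

$$\begin{aligned}
\int dh\;p_1\,g'&=-\lambda\int dh\;p_0\,g,\\
\int dh\;p_1\,(g'+2g\coth\rho)&=-(\lambda+2)\int dh\;p_2\,g .
\end{aligned} \tag{23}$$

Define the pure Boer–Mulders–Collins convolution $Y(\rho)=\int du\,(\nabla B,\nabla C)$. Its transform (9) is $-\lambda(\lambda+1)\hat B\hat C$. By Eq. (23), Eq. (22) states that

$$\big(\tfrac12F_L-F_2+Y\big)'-F_1-2F_2\coth\rho$$

is orthogonal to $p_1$ for every $\lambda$. For $\lambda=1,2,\dots$, the $p_1$ span all polynomials in $\cosh\rho$ multiplied by $\sinh\rho$, so this function vanishes. At fixed $\zeta$ one has $d/d\rho=E_h\,\partial/\partial P_T$, and thus

$$\boxed{\ \frac{\partial}{\partial P_T}\Big(\frac{F_L}{2}-F_2\Big)-\frac{F_1}{E_h}-\frac{2F_2}{P_T}=-\frac{\partial Y}{\partial P_T}\ } \tag{24}$$

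The left-hand side is measurable and contains no Cahn contribution, at any order in $k_\perp/Q$. If the Boer–Mulders term is negligible, the two azimuthal modulations predict the longitudinal structure function with no input distribution:

$$F_L=2F_2-2\int_{P_T}^\infty dP_T'\,\Big(\frac{F_1}{E_h}+\frac{2F_2}{P_T'}\Big). \tag{25}$$

As a check, take the Gaussians of Ref. [3], with $\Sigma=\langle p_\perp^2\rangle+z_h^2\langle k_\perp^2\rangle$ and $F_T\propto e^{-P_T^2/\Sigma}$. At lowest order,

$$\frac{F_1}{F_T}=-\frac{2z_h\langle k_\perp^2\rangle P_T}{Q\,\Sigma},\qquad \frac{F_2}{F_T}=\frac{2z_h^2\langle k_\perp^2\rangle^2P_T^2}{Q^2\,\Sigma^2},\qquad \frac{F_L/2-F_2}{F_T}=\frac{2\langle k_\perp^2\rangle\langle p_\perp^2\rangle}{Q^2\,\Sigma}.$$

These satisfy Eq. (24) with $Y=0$ and $E_h=z_hQ/2$.

The reconstruction of the previous section also extends to this case, provided $F_L$ is measured. For the pion charge difference, $n_\mu n_\nu\tilde W^{\mu\nu}=\hat K\hat\Phi(\lambda+2)-\lambda(\lambda+3)\hat C\hat B(\lambda+2)$. Equivalently,

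$$\tilde F_T+\tilde F_L-2\tilde F_1+\tilde F_2=\big(\tilde F_T-\tfrac12\tilde F_L\big)\,\frac{\hat\Phi(\lambda+2)}{\hat\Phi(\lambda)}-\frac{(\lambda+3)\,\tilde X}{\lambda(\lambda+1)}\,\frac{\hat B(\lambda+2)}{\hat B(\lambda)} . \tag{26}$$

Two values of $\zeta$ for which $\hat C/\hat K$ is not the same function of $\lambda$ give a linear system for the two ratios, with a determinant that is not identically zero.

Choose a real $\lambda_0$ such that no $\lambda_0+2j$ is a zero of $\hat\Phi$. The first ratio then fixes all $\hat\Phi(\lambda_0+2j)$ up to a common constant. These are the moments of $U^2$ in the compactly supported measure $U^{\lambda_0}\Phi\,du$. They fix the distribution of $U$, hence $\hat\Phi$ and $\Phi$. The same argument applies to $B$, and $K$ and $C$ follow by division. All four functions are thus determined up to two normalization constants.

The Cahn part of Eq. (24) has an exact counterpart in the convention of Refs. [6,7]. There light-cone and transverse components refer to the $P$–$P_h$ axis. At fixed factorization scales, and apart from the hard coefficient, the $f_1D_1$ term has the form

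$$W^{\mu\nu}=\int d^4k\,\delta(k^2)\,\delta(k'^2)\,f(k^+,k_T^2)\,D(k'^-,k_T'^2)\,\big(k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}k\cdot k'\big).$$

The last factor equals $\frac{Q^2}{2}(u^\mu u^\nu-\eta^{\mu\nu})$. Let $[O]$ denote this integral with $O$ in place of that factor, and let $W_L,W_1,W_2$ be the components (7).

At fixed $k^\pm$ and $q^\pm$, the integrand is a product $g_1(k_T^2)\,g_2(k_T'^2)$, with $\boldsymbol k_T'=\boldsymbol k_T+\boldsymbol q_T$. Take $\boldsymbol q_T$ along $x$. The generator of rotations of $\boldsymbol k_T$ annihilates $g_1$ and takes $g_2$ to $-2q_Tk_y\,g_2'$. Applying it to $k_yk_x'\,g_1g_2$ and integrating, we get

$$q_T\,\frac{\partial}{\partial q_T}[k_y^2]=[k_xk_x']-[k_y^2].$$

In the Breit frame the $x$ axis is, up to a sign, $(\tau,1,0,-\tau)$, with $\tau=q_T/Q$. Hence $k_xk_x'=\frac{Q^2}{4}\big((\tau u_0-u_1)^2-\tau^2\big)$ and $k_y^2=\frac{Q^2}{4}u_2^2$, which gives

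$$q_T\,\frac{\partial}{\partial q_T}\Big(\frac{W_L}{2}-W_2\Big)\Big|_{P,\,P_h,\,q^\pm}=\tau^2\,W_L+2\tau\,W_1+2\,W_2 . \tag{27}$$

This holds to all orders and for any $f$ and $D$. At the first non-vanishing order it coincides with Eq. (24) for $Y=0$.

## Sivers effect in polarized SIDIS

For a transversely polarized proton, $f$ is replaced by $f+\frac12\Delta^Nf\,\sin(\varphi-\phi_S)$ [3]. We first consider the Sivers mechanism alone, with the chiral-odd terms set to zero, and again take the pion charge difference.

Convolution with $K$ preserves each azimuthal harmonic. Only the $\varphi$-independent part of $1+(u\cdot v)^2$, which is proportional to $1+\kappa\sinh^2r$, can therefore contribute to $\sin(\phi_h-\phi_S)$. The coefficient of this modulation in Eq. (6) is

$$F_S=-\int du\;K(r')\,G'(r)\cos(\varphi-\phi_h),\qquad G(r)=\frac{Q^2}{8}\int_r^\infty d\bar r\,(1+\kappa\sinh^2\bar r)\,\Delta^Nf . \tag{28}$$

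We weight $F_S$ in the same way as $F_1$. Equation (10) and the first of Eqs. (23) give $\tilde F_S=\lambda\,\hat G\,\hat K$. The fragmentation function then cancels exactly in the weighted asymmetry,

$$A_S(\lambda)=\frac{\tilde F_S}{\tilde F_T+\varepsilon\tilde F_L}=\frac{\lambda\,\hat G(\lambda)}{\hat\Phi_\kappa(\lambda)} . \tag{29}$$

For a smooth radial function of compact support, Eq. (9) is inverted by the Mehler–Fock formula [15,16],

$$g(r)=\frac1{2\pi}\int_0^\infty d\nu\;\nu\tanh(\pi\nu)\,\hat g(\lambda)\,P_\lambda(\cosh r),\qquad \lambda=-\tfrac12+i\nu .$$

Applying it to $G$ and differentiating, we obtain the Sivers function:

$$\Delta^Nf(x,k_\perp)=-\frac{4}{\pi\,(Q^2+4\kappa k_\perp^2)}\int_0^\infty d\nu\;\nu\tanh(\pi\nu)\;\frac{A_S(\lambda)\,\hat\Phi_\kappa(\lambda)}{\lambda}\;\frac{dP_\lambda(\cosh r)}{dr}. \tag{30}$$

Here $x$ and $k_\perp$ are given by Eq. (2), and $\hat\Phi_\kappa$ is known from the Cahn effect. The constant $c$ drops out of $\Delta^Nf/f$, so this ratio is fixed by the cross sections with no free parameter.

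The chiral-odd terms can also be allowed for. Whatever the origin of the quark transverse polarization, their tensor is traceless, like that of Eq. (19). They cancel if the combination $F_T-\frac12F_L$ is used in both the numerator and the denominator of Eq. (29). Equations (28)–(30) then hold with $\kappa=0$, and $\hat\Phi$ is taken from Eq. (26).

## Comments and conclusions

In Ref. [3], unpolarized data fix two Gaussian widths and the polarized data fix the parameters of an ansatz. We have shown that, for pion charge differences, the same kinds of observable determine the entire distribution, fragmentation and Sivers functions, with all powers of $k_\perp/Q$ retained. Equation (14) extends Bessel weighting to this accuracy. Equations (24) and (27) constrain the power-suppressed structure functions without reference to any fit.

The results are analytic, and no comparison with data has been made. Beyond $O(1/Q)$, the product formulae hold for target-independent fragmentation; for the convention of Ref. [7] we have established only Eq. (27). Quark-gluon correlations can contribute to $F_1$ and $F_L$ at the same order as the kinematic terms [12], and are outside the model. The weighted observables need the whole $P_T$ range, and the higher moments are sensitive to its tail, where gluon emission matters.

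Equation (24), being local, needs data only at low $P_T$. A measurement of $F_{UU,L}$ together with the two azimuthal modulations can therefore test it directly: a non-zero left-hand side cannot come from unpolarized quark motion and fragmentation of the form (5).
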